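\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ba}{{\mathfrak a}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\bc}{{\mathfrak c}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}

\begin{document}

\title[A criterion for centrality of the congruence kernel]{A criterion for centrality of the congruence kernel for groups of local rank $>1$ over arbitrary commutative rings}
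\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple simply connected group scheme over a commutative ring $R$ that has isotropic rank $>1$ over every local ring of $R$, and let $E(R)$ be its elementary subgroup. We determine exactly when the congruence kernel of $E(R)$ is central. The only obstruction is an explicit condition on the ideals of $R$, and it arises only for factors of type $C_n$ at finite residue fields of characteristic $2$. In particular, centrality holds for all such $G$ over all noetherian rings, with no invertibility assumptions, and over all commutative rings in types other than $C_n$. It fails for $Sp_{2n}$ over $\Z[x_1,x_2,\dots]$. We also show that the congruence kernel of the full group $G(R)$ can be nonabelian when $R$ is finitely generated.
\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

Let $R$ be a commutative ring and $G$ a semisimple simply connected $R$-group scheme. We say that $G$ has {\it local rank} $>1$ if, for each maximal ideal $\m\subset R$, every nontrivial semisimple normal subgroup of $G$ over the localization $R_\m$ contains the split torus $\mathbb{G}_m^2$. The basic examples are the universal Chevalley--Demazure group schemes of irreducible root systems of rank $>1$; for these, the elementary subgroup $E(R)\subset G(R)$ is generated by the root elements. More generally, if $G$ has a {\it strictly proper} parabolic subgroup $P$ (one that contains no simple factor of any geometric fiber), then $E(R)$ is the group $E_P(R)$ of Petrov and Stavrova \cite{PS}, generated by the $R$-points of the unipotent radicals of $P$ and of an opposite subgroup. A definition that does not require $P$ is given in \S\ref{S:E}. Our aim is to decide, for every such pair $(G,R)$, whether the congruence kernel of $E(R)$ is central.

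We use the set-up of \cite{RR}. An ideal $\ba\subset R$ has {\it finite index} if $R/\ba$ is finite. Put $G(R,\ba)=\ker(G(R)\to G(R/\ba))$, and for a subgroup $\Gamma\subset G(R)$ put $\Gamma(\ba)=\Gamma\cap G(R,\ba)$. The profinite completion $\widehat\Gamma$ maps onto the congruence completion $\overline\Gamma=\varprojlim\Gamma/\Gamma(\ba)$, where $\ba$ ranges over the ideals of finite index, and the {\it congruence kernel} is
$$
C(\Gamma)=\ker(\widehat\Gamma\to\overline\Gamma).
$$
It is called {\it central} if it lies in the center of $\widehat\Gamma$.

For an ideal $\ba$, let $\ba^{[2]}$ be the ideal generated by the elements $2a$ and $a^2$ with $a\in\ba$. Consider the following condition on $R$ at a maximal ideal $\m$ of finite index:

\vskip3mm

\noindent $(*)$ \hskip2mm \parbox{14.5cm}{For every ideal $\ba$ of finite index with radical $\m$, there is an ideal $\bb\subset R$ of finite index such that $\bb^2\subset\ba^{[2]}$.}

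\vskip3mm

\noindent Let $\M(G)$ be the set of maximal ideals $\m$ such that $R/\m$ is a finite field of characteristic $2$ and the geometric fiber of $G$ at $\m$ has a simple factor of type $C_n$, $n\geq2$ (this includes $B_2=C_2$).

\begin{main}
Let $R$ be any commutative ring and $G$ a semisimple simply connected $R$-group scheme of local rank $>1$. Then $C(E(R))$ is central if and only if $R$ satisfies $(*)$ at every $\m\in\M(G)$.

More generally, for any group $\Gamma$ with $E(R)\subset\Gamma\subset G(R)$, the same condition is necessary and sufficient for the image of $E(R)$ in $\widehat\Gamma$ to centralize $C(\Gamma)$.
\end{main}

\begin{cor}\label{C:main}
The congruence kernel $C(E(R))$ is central in each of the following cases:

\noindent {\rm (1)} $R$ is noetherian;

\noindent {\rm (2)} $R$ is arbitrary and no geometric fiber of $G$ has a factor of type $C_n$;

\noindent {\rm (3)} $R$ has no finite residue field of characteristic $2$, for instance $2\in R^\times$.

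\noindent It is not central for $G=Sp_{2n}$ $(n\geq2)$ and $R=\Z[x_1,x_2,\dots]$.
\end{cor}

For Chevalley groups over rings of algebraic integers, centrality goes back to Bass, Milnor and Serre \cite{BMS} and Matsumoto \cite{M}. Kassabov and Nikolov \cite{KN} obtained it for $SL_n(\Z[x_1,\dots,x_k])$, $n\geq3$. A.~Rapinchuk and I.~Rapinchuk \cite{RR} proved it for elementary Chevalley groups over noetherian rings, assuming $2\in R^\times$ in types $C_n$ and $G_2$. The most general result known to us is due to Stavrova \cite[Theorem 1.1]{St2}. It treats groups of local rank $>1$ with irreducible absolute root system under three further hypotheses: $R$ is noetherian (and connected); $G$ has a proper parabolic subgroup over $R$; and $2\in R^\times$ in types $B_n$, $C_n$, $F_4$, while $6\in R^\times$ in type $G_2$. The Main Theorem replaces all three by a condition that is also necessary. Some assumption on the rank is unavoidable, as $SL_2(\Z)$ shows.

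The proofs in \cite{RR} and \cite{St2} rest on the centrality of $K_2$ over local rings and on the coincidence of the profinite and congruence topologies on root subgroups over $R$. We use neither. Instead, we show that in a finite quotient of $E(R)$ every polynomial family of elements is periodic modulo an ideal all of whose prime divisors have finite index (\S\ref{S:P}). Applied to commutators with the generic element of $G$, this reduces the problem to zero-dimensional local rings, over which $G$ is quasi-split (\S\ref{S:L}). The localization technique is that of Quillen \cite{Qu} and Suslin \cite{Su}, as adapted to isotropic groups in \cite{PS}, and the use of the generic element follows Stepanov \cite{Step}.

\vskip2mm

\noindent {\bf Conventions and notations.} Rings are commutative with $1$, and $[a,b]=aba^{-1}b^{-1}$. Throughout, $G$ is as in the Main Theorem; having local rank $>1$ is preserved by base change (cf. \cite[\S2.1]{St1}). We fix a closed embedding of $G$ in an affine space over $R$ that sends $1$ to the origin, and write $y(h)$ for the coordinate vector of a point $h$. Its image is defined by finitely many equations. The letters $T,X,Z$ denote variables, and $Y,Y'$ finite tuples of variables.

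\section{Structure of the elementary subgroup}\label{S:E}

We begin with standard facts about $G$ over a {\it local} $R$-algebra $A$; see \cite[Exp.~XXVI, \S\S5--7]{SGA}, \cite{PS}, and the summary in \cite[\S2]{St2}. Let $S\subset G_A$ be a maximal split torus, $L$ its centralizer, and
$$
\g=\Lie(G_A)=\Lie(L)\oplus\bigoplus_{\gamma\in\Phi}V_\gamma
$$
the weight decomposition. The $V_\gamma$ are free $A$-modules, which we also view as affine spaces. The set $\Phi$ is a root system, possibly nonreduced, whose irreducible components have rank $>1$. Its coroots are cocharacters of $S$, and its reflections are induced by elements of $G(A)$ normalizing $S$.

There are $S$-equivariant closed embeddings $e_\gamma\colon V_\gamma\to G_A$, with $e_\gamma(0)=1$ and with the inclusion $V_\gamma\subset\g$ as differential, that have the following properties. If $\Psi$ is the intersection of $\Phi$ with a semigroup of characters not containing $0$, then the product of the $e_\gamma$, $\gamma\in\Psi$, in any order, is an isomorphism of schemes from $\prod_{\gamma\in\Psi}V_\gamma$ onto a unipotent subgroup $U_\Psi$. Over any $A$-algebra,
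\begin{equation}\label{E:sum}
e_\gamma(v)e_\gamma(v')=e_\gamma(v+v')\,e_{2\gamma}(q_\gamma(v,v')),
\end{equation}
where $q_\gamma$ is homogeneous of degree $2$ (the last factor is omitted if $2\gamma\notin\Phi$). If $\beta$ is not a negative multiple of $\delta$, then
\begin{equation}\label{E:comm}
[e_\beta(a),e_\delta(v)]=\prod_{i,j>0}e_{i\beta+j\delta}(N_{\beta\delta ij}(a,v)),
\end{equation}
where $N_{\beta\delta ij}$ is a polynomial map, homogeneous of bidegree $(i,j)$. Finally, $P=LU_{\Phi^+}$ is a strictly proper parabolic subgroup, so $E_P(A')$ is generated by the sets $e_\gamma(V_\gamma\otimes A')$ for any $A$-algebra $A'$.

The following construction lets us avoid any reference to structure constants. Given $\gamma\in\Phi$, choose a root $\alpha$ making an angle of $45^\circ$ or $60^\circ$ with $\gamma$. This is possible because the component of $\gamma$ has rank $>1$. For $i=1,2$, let $\Psi_i$ be the set of roots of the form $j\gamma+c\alpha$ with $j\in\Z$, $j\geq i$, $c\in\Q$. Put
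$$
W=U_{\Psi_1},\qquad W'=U_{\Psi_2},\qquad M=\bigoplus_{\delta\in\Psi_1\setminus\Psi_2}V_\delta,\qquad U^\pm=U_{\Phi\cap(\pm\Q_{>0}\alpha)},
$$
and let $D$ be the group generated by $U^+(A)$ and $U^-(A)$.

\begin{lemma}\label{L:module}
{\rm (1)} Every root in $\Psi_2$ is longer than $\gamma$.

\noindent {\rm (2)} The map $\rho\colon W\to M$, $\prod e_\delta(v_\delta)\mapsto\sum_{\delta\notin\Psi_2}v_\delta$, is a homomorphism with kernel $W'$. The groups $S$ and $U^\pm$ normalize $W$ and $W'$, and the induced actions on $M$ are linear.

\noindent {\rm (3)} The group $D$ contains an element $w$ with $wV_{s_\alpha\gamma}=V_\gamma$, as well as $\alpha^\vee(t^2)$ for all $t\in A^\times$.
\end{lemma}

\begin{proof}
(1) The distance from a root in $\Psi_2$ to the line through $\alpha$ is at least $2|\gamma|\sin45^\circ>|\gamma|$.

(2) This follows from (\ref{E:sum}) and (\ref{E:comm}), since $N_{\beta\delta i1}(a,v)$ is linear in $v$.

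(3) The centralizer $L_\alpha$ of the largest subtorus of $\ker\alpha\subset S$ is reductive, and $LU^\pm$ are opposite parabolic subgroups in it. Over a local ring, the Gauss decomposition \cite[Exp.~XXVI, 5.1]{SGA} gives $L_\alpha(A)=D\cdot L(A)$. An element inducing $s_\alpha$ on $S$ lies in $L_\alpha(A)$, so there is such an element $w$ in $D$. It permutes the weight spaces of $M$ according to $s_\alpha$. Since $S(A)$ normalizes $D$, we also get $\alpha^\vee(t^2)=[\alpha^\vee(t),w]\in D$.
\end{proof}

Let $A'$ be an $A$-algebra. For $n\geq1$, put $V_\gamma(n)=V_\gamma\otimes_AT^nA'[T]$, and let $H_n\subset G(A'[T])$ be the subgroup generated by all $e_\gamma(V_\gamma(n))$. We write $U_\Psi(n)=\prod_{\gamma\in\Psi}e_\gamma(V_\gamma(n))$; this is the congruence subgroup of level $T^n$ in $U_\Psi(A'[T])$. The next lemma is a variant of the main step in the Quillen--Suslin argument of \cite{PS}. We prove it in the form we need.

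\begin{lemma}\label{L:power}
If $g\in E_P(A'[T])$ and $g(0)=1$, then $g(T^m)\in H_1$ for some $m\geq1$.
\end{lemma}

\begin{proof}
Let $H_n^\gamma$ be generated by the $e_\delta(V_\delta(n))$ with $\delta\notin\Q\gamma$. We claim that for all $\gamma$ and $n$ we have $e_\gamma(V_\gamma(m))\subset H_n^\gamma$ when $m$ is large. If $2\gamma\in\Phi$, we may assume that the claim is known for $2\gamma$. Thus there is $n'\geq n$ such that $e_\delta(V_\delta(n'))\subset H_n^\gamma$ for all $\delta\in\Psi_1\setminus\{\gamma\}$. It is then enough to show that the additive group
$$
K=\pr_\gamma\rho\bigl(W(n')\cap H_n^\gamma\bigr)
$$
contains some $V_\gamma(m)$, where $\pr_\gamma\colon M\to V_\gamma$ is the projection.

Let $u=e_\beta(a)$ with $\beta\in\Phi\cap\Q\alpha$, $a\in V_\beta$, and let $v\in V_\delta\subset M$ with $\delta\neq\gamma$. By (\ref{E:comm}), the vector $\pr_\gamma(uv)$ vanishes unless $\gamma=i\beta+\delta$ for some $i>0$. In that case, conjugating $e_\delta(fv)$ by $e_\beta(T^na)$ shows that
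$$
T^{in}f\cdot\pr_\gamma(uv)\in K\quad\text{for all } f\in T^{n'}A'[T].
$$
So it remains to see that the $A$-span $V'$ of these vectors $\pr_\gamma(uv)$ is all of $V_\gamma$. The module $V'\oplus\bigoplus_{\delta\neq\gamma}V_\delta\subset M$ is stable under all the elements $u$, hence under $D$, and it contains $V_{s_\alpha\gamma}$. By Lemma \ref{L:module}(3) it contains $V_\gamma$, and the claim follows.

Consequently, for any root $\beta$ and any $n$, we have $H_m\subset H_n^\beta$ for large $m$. By (\ref{E:comm}), each element of $e_\beta(V_\beta\otimes A')$ conjugates $H_n^\beta$ into $H_n$. By induction on the number of factors, every $x\in E_P(A')$ satisfies $xH_mx^{-1}\subset H_1$ for large $m$. Now $U_{\Phi^\pm}(A'[T])=U_{\Phi^\pm}(1)\,U_{\Phi^\pm}(A')$ and $g(0)=1$, so $g=\prod x_iu_ix_i^{-1}$ with $x_i\in E_P(A')$ and $u_i\in H_1$. Since $u_i(T^m)\in H_m$, we are done.
\end{proof}

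Now let $A$ be an arbitrary $R$-algebra. We will use two results of Petrov and Stavrova, both valid whenever $G_A$ has a strictly proper parabolic subgroup $P$ (\cite[Theorem 1 and Lemma 17]{PS}; see also \cite[\S2.1]{St1}). First, $E_P(A)$ does not depend on $P$, and hence is normal in $G(A)$. Second, if $g\in G(A[T])$ satisfies $g(0)=1$ and its image lies in $E_P(A_\m[T])$ for every maximal ideal $\m\subset A$, then $g\in E_P(A[T])$.

Elementary subgroups in the absence of parabolic subgroups were first constructed by Voronetsky \cite{V}. We do not use that construction, but work with the following direct definition, suggested by the results just quoted. Let $\cP(A)$ be the group of all $g\in G(A[T])$ such that $g(0)=1$ and, for every prime $\q\subset A$, the image of $g$ lies in $E_P(A_\q[T])$, where $P$ is any strictly proper parabolic subgroup over $A_\q$. Set
$$
E(A)=\{g(1)\mid g\in\cP(A)\}.
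$$
Then $E(A)$ is a normal subgroup of $G(A)$, is functorial in $A$, and commutes with finite products of rings. If $G_A$ has a strictly proper parabolic subgroup $P$, then $E(A)=E_P(A)$. Indeed, one inclusion is the second result above, and the other holds because unipotent radicals are isomorphic to vector bundles as pointed schemes. It follows, by considering $g(TZ)$, that in general
$$
\cP(A)=\{g\in E(A[T])\mid g(0)=1\}.
$$
For $g\in\cP(A)$, put $\partial g(X,T)=g(X+T)g(X)^{-1}\in\cP(A[X])$. If $s_1t_1+\dots+s_rt_r=1$ in $A$, then
\begin{equation}\label{E:patch}
g(1)=\partial g(x_r,s_rt_r)\cdots\partial g(x_1,s_1t_1),\qquad\text{where } x_j=\sum_{i<j}s_it_i.
\end{equation}

\begin{lemma}\label{L:dil}
Let $\Sigma\subset A$ be a multiplicative set.

\noindent {\rm (1)} If $h_1,h_2\in G(A[T])$ have the same image in $G(\Sigma^{-1}A[T])$ and $h_1(0)=h_2(0)$, then $h_1(sT)=h_2(sT)$ for some $s\in\Sigma$.

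\noindent {\rm (2)} If $g\in\cP(\Sigma^{-1}A)$, then $g(sT)$ is the image of an element of $\cP(A)$ for some $s\in\Sigma$.
\end{lemma}

\begin{proof}
(1) Take $s$ annihilating the coefficients of $y(h_1)-y(h_2)$.

(2) After a substitution $T\mapsto sT$, the coordinates of $g$ lift to $TA[T]$, and after another one the lifts satisfy the equations of $G$. So we may assume that $g$ is the image of some $h\in G(A[T])$ with $h(0)=1$.

Fix a prime $\q\subset A$, and take $P$ and the $e_\gamma$ over $A_\q$. We apply Lemma \ref{L:power} to $g(TZ)$, with $A'=\Sigma^{-1}A_\q[T]$ and with $Z$ as the variable. This gives $g(TZ^m)=\prod e_{\gamma_i}(Zv_i)$ over $A'[Z]$. Substituting for $Z$ a common denominator $s\in\Sigma$ of the coefficients of the $v_i$, we find that over $A'$ the element $g(s^mT)$ is the image of some $f\in E_P(A_\q[T])$. Replacing $f$ by $ff(0)^{-1}$, we may assume $f(0)=1$. By (1), the image of $h(s_\q T)$ lies in $E_P(A_\q[T])$ for some $s_\q\in\Sigma$.

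The subgroup $P$ and a factorization of $h(s_\q T)$ are defined over a neighborhood of $\q$. So the same $s_\q$, and any multiple of it, works at all primes in this neighborhood. As $\Spec A$ is quasi-compact, a single $s\in\Sigma$ works at all primes, that is, $h(sT)\in\cP(A)$.
\end{proof}

\begin{cor}\label{C:surj}
If $A\to A'$ is a surjection of $R$-algebras, then $E(A)\to E(A')$ is surjective.
\end{cor}

\begin{proof}
Let $g\in\cP(A')$ and let $\m\subset A$ be a maximal ideal. Over $A'_\m[X,T]$, the element $\partial g$ is a product of root elements, so it lifts to some $f\in E(A_\m[X,T])$. After multiplying by $f(X,0)^{-1}$, we have $f\in\cP(A_\m[X])$. By the two parts of Lemma \ref{L:dil}, there is $s_\m\notin\m$ such that $\partial g(X,s_\m T)$ is the image of an element of $\cP(A[X])$. Finitely many of the $s_\m$ generate the unit ideal, and (\ref{E:patch}) shows that $g(1)$ lifts to $E(A)$.
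\end{proof}

We can now place the commutators with all elements of $G(R)$ in one polynomial family.

\begin{prop}\label{P:generic}
For every $g\in\cP(R)$, there are $k\geq0$ and $d\in E(R[X,Y,Z,T])$ such that
$$
[h,\partial g(x,z^kt)]=d(x,\,z\,y(h),\,z,\,t)\qquad\text{for all } h\in G(R) \text{ and } x,z,t\in R.
$$
In particular, $d(x,0,z,t)=1$.
\end{prop}

\begin{proof}
Let $R[G]$ be the coordinate ring of $G$, a quotient of $R[Y]$, and let $\mathbf h\in G(R[G])$ be the generic element. By normality, $[\mathbf h,\partial g]\in E(R[G][X,T])$. Lift this element to $c\in E(R[X,Y,T])$ by Corollary \ref{C:surj}. Multiplying by $c(X,Y,0)^{-1}$, we may assume that $c\in\cP(R[X,Y])$. Then $c(X,Y/Z,T)\in\cP(R[X,Y,Z^{\pm1}])$. By Lemma \ref{L:dil}(2), for some $k$ the element $d=c(X,Y/Z,Z^kT)$ lies in $\cP(R[X,Y,Z])$. Since $Z$ is not a zero divisor, the identity $d(X,ZY,Z,T)=c(X,Y,Z^kT)$ holds over $R[X,Y,Z,T]$. It remains to specialize the variables. The last assertion is the case $h=1$.
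\end{proof}

\section{Polynomial families are periodic in finite quotients}\label{S:P}

Let $N\subset E(R)$ be a normal subgroup of finite index. For $d\in E(R[Y])$, where now $Y=(Y_1,\dots,Y_l)$ is any tuple of variables, define the {\it ideal of periods}
$$
J(d)=\{s\in R\mid d(a+sa')\equiv d(a)\ (\mathrm{mod}\ N)\ \text{ for all } a,a'\in R^l\}.
$$

\begin{prop}\label{P:period}
Every prime ideal containing $J(d)$ has finite index in $R$.
\end{prop}

\begin{proof}
Let $\p$ be a prime with $R/\p$ infinite; we must show that $J(d)\not\subset\p$. Put $\Lambda=R[Y,Y']$, where $Y'$ is a second $l$-tuple. We use the notation of \S\ref{S:E} for $A=R_\p$ and $A'=A[Y,Y']$.

Let $\cN$ be the set of those $g\in\cP(A')$ for which there are $s\in R\setminus\p$ and $h\in\cP(\Lambda)$ such that $h$ maps to $g(sT)$ and all values $h(a,a',t)$, with $a,a'\in R^l$, $t\in R$, lie in $N$. Since $s$ can be replaced by any multiple of it outside $\p$, the set $\cN$ is a subgroup. Let $N_\p$ be the image of $N$ in $G(A)$. As $N$ is normal in $E(R)$, Lemma \ref{L:dil}(2) gives
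\begin{equation}\label{E:N}
[N_\p,\cP(A')]\subset\cN.
\end{equation}

We will prove that $e_\gamma(V_\gamma(1))\subset\cN$ for all $\gamma\in\Phi$, by descending induction on the length of $\gamma$. Take $\alpha,W,W',M,U^\pm,D$ as in Lemma \ref{L:module}, and set
$$
\Delta^\pm=N_\p\cap U^\pm(A),\qquad M_0=\sum_{u\in\Delta^+\cup\Delta^-}(u-1)M.
$$
The main point is that the $A$-module $M_0$ contains $V_\gamma$.

Let $\kappa$ be the residue field of $A$, and choose an isomorphism of $A$-schemes $\xi\colon\mathbb A^b\to U^+$ with $\xi(0)=1$. Apply Lemma \ref{L:dil}(2) to $\xi(TZ_1,\dots,TZ_b)\in\cP(A[Z_1,\dots,Z_b])$. We obtain $s\notin\p$ such that $\xi(sz)$ lies in the image of $E(R)$ for all $z\in R^b$. As $R/\p$ is an infinite domain, these points are Zariski dense in $U^+_\kappa$. They lie in finitely many cosets of $\Delta^+$, and $U^+_\kappa$ is irreducible, so the image of $\Delta^+$ is dense as well.

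Consider the free $A$-module of polynomial functions on $U^+\simeq\mathbb A^b$ of degree at most a given bound. By density, the evaluations at points of $\Delta^+$ span its dual modulo $\p$. By Nakayama's lemma they span the dual itself. Apply this to the matrix entries of $u-1$ on $M$. We conclude that, for every $u\in U^+(A)$, the operator $u-1$ is an $A$-linear combination of operators $u_i-1$ with $u_i\in\Delta^+$. The same argument applies to $U^-$. Thus $(u-1)M\subset M_0$ for $u\in U^\pm(A)$, and the identity $uu'-1=(u-1)u'+(u'-1)$ extends this to all $u\in D$. By Lemma \ref{L:module}(3) we may take $u=\alpha^\vee(t^2)$, which gives
$$
(t^{2\langle\gamma,\alpha^\vee\rangle}-1)V_\gamma\subset M_0\qquad\text{for all } t\in A^\times.
$$
Since $\langle\gamma,\alpha^\vee\rangle\neq0$ and $\kappa$ is infinite, the scalar is a unit for a suitable $t$. So $V_\gamma\subset M_0$.

For $u\in\Delta^\pm$ and $x\in W(1)$, the commutator $[u,x]$ lies in $\cN\cap W(1)$ by (\ref{E:N}), and $\rho([u,x])=(u-1)\rho(x)$. Therefore $\rho(\cN\cap W(1))$ contains $V_\gamma(1)$. The kernel of $\rho$ on $W(1)$ is $W'(1)$, which lies in $\cN$ by Lemma \ref{L:module}(1) and the induction hypothesis. Hence $e_\gamma(V_\gamma(1))\subset\cN$. This completes the induction and shows that $H_1\subset\cN$.

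Finally, let $g(T)=d(Y+TY')d(Y)^{-1}\in\cP(\Lambda)$. By Lemma \ref{L:power}, the image of $g(T^m)$ lies in $H_1\subset\cN$ for some $m$. By the definition of $\cN$ and Lemma \ref{L:dil}(1), there is $s\notin\p$ such that all values of $g(s^mT^m)$ lie in $N$. Setting $T=1$, we get $s^m\in J(d)$.
\end{proof}

\section{Profinite and congruence topologies over small local rings}\label{S:L}

Call a local ring {\it small} if its residue field is finite and every element of its maximal ideal is nilpotent. Such a ring is henselian, its units have finite order, and every connected finite \'etale algebra over it is again small.

Let $B$ be a small $R$-algebra with maximal ideal $\n$ and residue field $\kappa$. By Lang's theorem $G_\kappa$ has a Borel subgroup, which lifts to $B$ because the scheme of Borel subgroups is smooth. So $G_B$ is quasi-split, and in the notation of \S\ref{S:E} the group $L$ is a maximal torus. By \cite[Exp.~XXIV, 5.10 and \S3]{SGA},
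\begin{equation}\label{E:Weil}
G_B=\prod_i\mathrm{R}_{B_i/B}(G_i),\qquad\text{so that}\qquad G(B,\bb)=\prod_iG_i(B_i,\bb B_i)
\end{equation}
for every ideal $\bb\subset B$. Here the $B_i$ are finitely many connected finite \'etale $B$-algebras, and each $G_i$ is a simply connected group of isotropic rank $>1$ with irreducible absolute root system. Moreover, $G_i$ is either split or the standard quasi-split group of type ${}^2\!A_r$, ${}^2\!D_r$, ${}^3\!D_4$ or ${}^2\!E_6$.

\begin{lemma}\label{L:gen}
For any proper ideal $\bb\subset B$, the group $G(B,\bb)$ is the normal closure in $G(B)$ of the sets $e_\gamma(\bb V_\gamma)$, $\gamma\in\Phi$. Furthermore, $G(B)=E(B)$.
\end{lemma}

\begin{proof}
We first check that the $G(B)$-conjugates of the $V_\gamma$ span $\g$. By Nakayama's lemma, this can be done in $\g\otimes\overline\kappa$. There, the span is $G(B)$-stable and contains all root spaces of the maximal torus $L_{\overline\kappa}$. Let $a$ be an absolute simple root, with restriction $\alpha$ to $S$. Choose $v\in V_\alpha$ whose image has a nonzero $a$-component. If $E_{-a}$ is a root vector for $-a$, then the component of $\Ad(e_\alpha(v))E_{-a}$ in $\Lie(L_{\overline\kappa})$ is a nonzero multiple of the coroot vector $H_a$. The $H_a$ span $\Lie(L_{\overline\kappa})$ since $G$ is simply connected, and our assertion follows.

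Let $H\subset G(B,\bb)$ be the normal closure in question. For any ideal $\bc\subset\bb$, there is a $G(B)$-equivariant homomorphism $G(B,\bc)\to\g\otimes\bc/\bc^2$ with kernel $G(B,\bc^2)$, which sends $e_\gamma(cv)$ to $v\otimes c$. By the above, it is surjective on $H\cap G(B,\bc)$. Hence $G(B,\bc)\subset H\cdot G(B,\bc^2)$, and by iteration $G(B,\bc)\subset H$ if $\bc$ is nilpotent. Every $h\in G(B,\bb)$ lies in $G(B,\bc)$ for the nilpotent ideal $\bc$ generated by its coordinates. This proves the first statement.

In particular, $G(B,\n)\subset E(B)$. Since $\kappa$ is finite and $G$ is simply connected, $G(\kappa)=E(\kappa)$ by Steinberg's theorem \cite[12.4]{Stb}. As $E(B)\to E(\kappa)$ is surjective, $G(B)=E(B)$.
\end{proof}

Together with Corollary \ref{C:surj}, this gives

\begin{cor}\label{C:approx}
If a quotient $R'$ of $R$ is a finite product of small rings (for example, if it is finite), then $E(R)\to G(R')$ is surjective.
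\end{cor}

\begin{prop}\label{P:CSP}
Let $B$ be a small $R$-algebra. If $\operatorname{char}\kappa=2$ and $G_{\overline\kappa}$ has a factor of type $C_n$, assume that $B$ satisfies $(*)$ at $\n$. Then every normal subgroup $N\subset G(B)$ of finite index contains $G(B,\bb)$ for some ideal $\bb\subset B$ of finite index.
\end{prop}

\begin{proof}
If $\operatorname{char}\kappa\neq2$, then $\ba^{[2]}=\ba$ for all $\ba$, and $(*)$ holds trivially. Also, $(*)$ passes from $B$ to $B_i$: if $\bb^2\subset(\ba\cap B)^{[2]}$ for an ideal $\ba\subset B_i$, then $(\bb B_i)^2\subset\ba^{[2]}$. So by (\ref{E:Weil}) we may assume that the absolute root system of $G_B$ is irreducible, and that $(*)$ holds if it has type $C_n$.

Call $\gamma\in\Phi$ {\it good} if $e_\gamma(\bb V_\gamma)\subset N$ for some ideal $\bb$ of finite index. By Lemma \ref{L:gen}, it suffices to show that all roots are good. If $2\gamma\in\Phi$, we treat $2\gamma$ first and choose $\bc$ of finite index with $e_{2\gamma}(\bc V_{2\gamma})\subset N$; otherwise we put $\bc=B$. By (\ref{E:sum}),
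$$
K_\gamma=\{v\in\bc V_\gamma\mid e_\gamma(v)\in N\}
$$
is an additive subgroup of finite index in $V_\gamma$. Suppose it is stable under $B^\times$. Since $B$ is additively generated by units, $K_\gamma$ is then a submodule, and $\gamma$ is good: take for $\bb$ the annihilator of $V_\gamma/K_\gamma$.

If $\langle\gamma,\alpha^\vee\rangle=1$ for some root $\alpha$, then conjugation by $\alpha^\vee(t)$ shows that $K_\gamma$ is stable under $B^\times$. Such an $\alpha$ exists unless $\Phi$ has type $C_n$ or $BC_n$ and $\gamma$ has maximal length. In the remaining case, $G_B$ is a special unitary or a symplectic group, and after conjugating we may assume that $\gamma$ is the highest root.

Let $G_B=SU_r$, $r\geq4$, be the group of the antidiagonal hermitian form over a quadratic \'etale extension $B'/B$. For $z\in B'^\times$, the element
$$
\mathrm{diag}(z,z^{-1},1,\dots,1,\bar z,\bar z^{-1})\in G(B)
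$$
acts on the highest root subgroup as multiplication by $z\bar z$. The norm $B'^\times\to B^\times$ is surjective, since it is smooth and surjective on residue fields. So $K_\gamma$ is again stable under $B^\times$.

Finally, let $G_B=Sp_{2n}$, with the usual notation for roots, and let $K=K_{2\varepsilon_1}\subset B$. The short roots are good, so there is a proper ideal $\ba$ of finite index with $e_\delta(\ba)\subset N$ for all short $\delta$. The relations
$$
[e_{\varepsilon_1-\varepsilon_2}(a),e_{\varepsilon_1+\varepsilon_2}(t)]=e_{2\varepsilon_1}(\pm2at),\qquad
[e_{\varepsilon_1-\varepsilon_2}(a),e_{2\varepsilon_2}(t)]=e_{\varepsilon_1+\varepsilon_2}(\pm at)\,e_{2\varepsilon_1}(\pm a^2t)
$$
show that $\ba^{[2]}\subset K$. By $(*)$, we have $\bb^2\subset K$ for an ideal $\bb$ of finite index. If $r_1,\dots,r_m$ represent the classes in $B/\bb$, then the ideal
$$
\{b\in\bb\mid Bb\subset K\}=\{b\in\bb\mid r_1b,\dots,r_mb\in K\}
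$$
has finite index and lies in $K$. Thus the long roots are good as well.
\end{proof}

We now show that when $(*)$ fails, the symplectic group has finite quotients in which no congruence subgroup is even central.

\begin{lemma}\label{L:Baire}
Let $B$ be a ring in which no ideal of finite index has square zero, and let $I\subset B$ be an ideal of finite index with $2I=0$. Then there is an additive map $\chi\colon I\to\F_2$ whose kernel contains no ideal of finite index of $B$.
\end{lemma}

\begin{proof}
Suppose that each $\chi$ in the compact group $I^*=\mathrm{Hom}(I,\F_2)$ vanishes on an ideal $J_\chi\subset I$ of finite index. Then the bilinear form $(a,b)\mapsto\chi(ab)$ on $I$ has finite rank $r(\chi)$. The sets $\{\chi\mid r(\chi)\leq m\}$ are closed and cover $I^*$, so by Baire's theorem one of them contains a coset of an open subgroup. Since $r(\chi+\chi')\leq r(\chi)+r(\chi')$, the function $r$ is bounded on $I^*$.

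On the other hand, our hypothesis allows us to choose successively $a_j,b_j\in I\cap\bigcap_{i<j}J_{\chi_i}$ with $a_jb_j\neq0$, and $\chi_j\in I^*$ with $\chi_j(a_jb_j)=1$. Then $\chi_j(a_ib_{i'})=0$ whenever $\max(i,i')>j$. Fix $m$, and for $\chi=\sum_{j\leq m}c_j\chi_j$ put
$$
D_j=\det\bigl(\chi(a_ib_{i'})\bigr)_{j\leq i,i'\leq m},\qquad D_{m+1}=1.
$$
Then $D_j$ is the sum of $c_jD_{j+1}$ and a function of $c_{j+1},\dots,c_m$. So we can choose $c_m,\dots,c_1\in\F_2$ in turn to make all $D_j$ equal to $1$. This gives $r(\chi)\geq m$ with $m$ arbitrary, a contradiction.
\end{proof}

\begin{prop}\label{P:Sp}
Let $B$ be a ring in which no ideal of finite index has square zero, and suppose that $I^{[2]}=0$ for some ideal $I$ of finite index. Then for $n\geq2$, the group $Sp_{2n}(B)$ has a finite quotient in which the image of $Sp_{2n}(B,\bb)$ is noncentral for every ideal $\bb$ of finite index.
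\end{prop}

\begin{proof}
Let $f_{\pm1},\dots,f_{\pm n}$ be a basis of $V=B^{2n}$ in which the symplectic form is $\sum_{i>0}(v_iv'_{-i}-v_{-i}v'_i)$, and put $q(v)=\sum_{i>0}v_iv_{-i}$. The polarization of $q$ differs from the symplectic form by twice a bilinear form. As $2I=0$, the polarization is preserved by every $g\in Sp_{2n}(B,I)$. Hence
$$
\delta_g(v)=q(gv)-q(v)
$$
is an additive map $V\to I$. It vanishes on $IV$, because $\delta_g(av)=a^2\delta_g(v)=0$ for $a\in I$. Therefore, for $g,h\in Sp_{2n}(B,I)$,
$$
\delta_{gh}(v)=\delta_g(hv)+\delta_h(v)=\delta_g(v)+\delta_h(v).
$$
With $\chi$ as in Lemma \ref{L:Baire}, we obtain a homomorphism
$$
\theta\colon Sp_{2n}(B,I)\to\F_2,\qquad\theta(g)=\chi(\delta_g(f_1)).
$$
Its kernel has finite index in $Sp_{2n}(B)$, so it contains a normal subgroup $N$ of finite index.

Given $\bb$ of finite index, pick $a\in\bb\cap I$ with $\chi(a)=1$. For $i=1,2$, let $u_i\in Sp_{2n}(B,\bb\cap I)$ send $f_i$ to $f_i+af_{-i}$ and fix the other basis vectors. Then $u_1$ and $u_2$ are conjugate in $Sp_{2n}(B)$, while $\theta(u_1)=1$ and $\theta(u_2)=0$. So $u_1$ is not central modulo $N$.
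\end{proof}

\noindent {\bf Remark.} The ideal $\ba^{[2]}$ is familiar from the description of normal subgroups of symplectic groups by admissible pairs, or form ideals, where it is the smallest possible long root level (cf. \cite{Abe}). The use of $q$ to detect this level is also classical. What Lemma \ref{L:Baire} adds is the exact condition under which such subgroups affect the profinite completion.

\section{Proof of the main theorem}\label{S:M}

Let $E(R)\subset\Gamma\subset G(R)$. The group $C(\Gamma)$ is the intersection of the closures of the $\Gamma(\bb)$ in $\widehat\Gamma$. By compactness, for any homomorphism $\varphi$ from $\Gamma$ to a finite group, its continuous extension $\widehat\varphi$ to $\widehat\Gamma$ satisfies
\begin{equation}\label{E:image}
\widehat\varphi(C(\Gamma))=\varphi(\Gamma(\bb))\quad\text{for all sufficiently small ideals $\bb$ of finite index.}
\end{equation}

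\vskip2mm

\noindent {\it Sufficiency.} Assume that $(*)$ holds at all $\m\in\M(G)$. Let $\varphi$ be a homomorphism from $\Gamma$ to a finite group, and put $F=\varphi(E(R))$ and $N=E(R)\cap\ker\varphi$. We need an ideal $\bb$ of finite index such that $\varphi(\Gamma(\bb))$ centralizes $F$.

Choose $g_1,\dots,g_m\in\cP(R)$ such that the $\varphi(g_i(1))$ generate $F$. Let $k_i$ and $d_i$ be attached to $g_i$ by Proposition \ref{P:generic}, and put $k=\max k_i$ and $J=\bigcap_iJ(d_i)$. By Proposition \ref{P:period}, every prime containing $J$ has finite index. So for a maximal ideal $\m$, the ring
$$
B(\m)=R_\m/JR_\m
$$
is either zero or small. In the second case its units have finite order, so $R\to B(\m)$ is surjective, and the kernel has radical $\m$.

For $s\in R$, let $F_s\subset F$ be generated by the elements $\varphi(\partial g_i(x,st))$ with $x,t\in R$ and $i\leq m$. Clearly $F_{ss'}\subset F_s\cap F_{s'}$. For each maximal ideal $\m$, choose $s(\m)\notin\m$ such that $F_{s(\m)}$ has the least possible order. Then $F_{s(\m)}\subset F_s$ for all $s\notin\m$.

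\begin{lemma}\label{L:local}
If $h\in\Gamma$ has trivial image in $G(B(\m))$, then $\varphi(h)$ centralizes $F_{s(\m)}$.
\end{lemma}

\begin{proof}
There is $s\notin\m$ such that all coordinates of $s\,y(h)$ lie in $J$. By Proposition \ref{P:generic} and the definition of $J(d_i)$, for all $x,t\in R$ we have
$$
[h,\partial g_i(x,s^{k_i}t)]=d_i(x,s\,y(h),s,t)\equiv d_i(x,0,s,t)=1\pmod N.
$$
So $\varphi(h)$ centralizes $F_{s^k}$, which contains $F_{s(\m)}$.
\end{proof}

The elements $s(\m)$ generate the unit ideal, so already $s(\m_1),\dots,s(\m_r)$ do, for some distinct $\m_1,\dots,\m_r$. By (\ref{E:patch}), the groups $F_{s(\m_j)}$ generate $F$. By the Chinese Remainder Theorem, $\prod_jB(\m_j)$ is a quotient of $R$, and by Corollary \ref{C:approx} the homomorphism
$$
\Gamma\to\prod_{j=1}^rG(B(\m_j))
$$
is surjective. Lemma \ref{L:local} shows that its kernel acts trivially on $F$. Thus the conjugation action of $\Gamma$ on $F$ factors through a homomorphism
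$$
\psi\colon\prod_{j=1}^rG(B(\m_j))\to\Aut(F).
$$
If $B(\m_j)\neq0$ and $R$ satisfies $(*)$ at $\m_j$, then its quotient $B(\m_j)$ satisfies $(*)$ too. So Proposition \ref{P:CSP} applies to every nontrivial factor, and $\ker\psi$ contains $\prod_jG(B(\m_j),\bb_j)$ for some ideals $\bb_j$ of finite index. Let $\bb$ be the intersection of their preimages in $R$. Then $\varphi(\Gamma(\bb))$ centralizes $F$, as required.

\vskip2mm

\noindent {\it Necessity.} Suppose that $(*)$ fails at some $\m\in\M(G)$, for an ideal $\ba$. The ring $B=R/\ba^{[2]}$ is small. One of the factors of $G(B)$ in (\ref{E:Weil}) is $Sp_{2n}(B')$, where $n\geq2$ and $B'\supset B$ is finite \'etale. The ideal $I=\ba B'$ has finite index. It is killed by $2$ and generated by elements of square zero, so $I^{[2]}=0$. No ideal of finite index in $B'$ has square zero, since its preimage $\bb\subset R$ would satisfy $\bb^2\subset\ba^{[2]}$. Let $F$ be the finite quotient of $Sp_{2n}(B')$ given by Proposition \ref{P:Sp}, and let $\varphi\colon\Gamma\to F$ be the resulting homomorphism. By Corollary \ref{C:approx}, $\varphi(E(R))=F$.

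Let $\bb\subset R$ be any ideal of finite index. The ring
$$
R'=R/(\bb\cap\ba^{[2]})=R/\bb\times_{B/\bb B}B
$$
has finitely many primes, all of finite index, so it is a finite product of small rings. For $x\in G(B,\bb B)$, the pair $(1,x)$ is a point of $G(R')$, and it lifts to $E(R)$ by Corollary \ref{C:approx}. Hence $\Gamma(\bb)$ maps onto $G(B,\bb B)$, and so onto $Sp_{2n}(B',\bb B')$. Therefore $\varphi(\Gamma(\bb))$ is not central in $F$. By (\ref{E:image}), the image of $E(R)$ does not centralize $C(\Gamma)$.

This proves the second assertion of the Main Theorem. The first is the case $\Gamma=E(R)$, since the image of $\Gamma$ is dense in $\widehat\Gamma$. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{C:main}]
In cases (2) and (3), the set $\M(G)$ is empty. In case (1), if $\ba$ has finite index and radical $\m$, then $R/\ba^{[2]}$ is an artinian local ring with finite residue field. It is therefore finite, and we can take $\bb=\ba^{[2]}$.

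For $R=\Z[x_1,x_2,\dots]$, take $\ba=\m=(2,x_1,x_2,\dots)$, so that $\ba^{[2]}\subset(2,x_1^2,x_2^2,\dots)$. Any ideal $\bb$ of finite index contains $x_i-x_j$ and $x_k-x_l$ for some four distinct indices, and the product of these two elements is not in $\ba^{[2]}$. So $(*)$ fails at $\m$.
\end{proof}

We conclude with the full group $G(R)$, whose congruence kernel is discussed at the end of \cite{RR}. Let $\check E$ be the closure of the image of $E(R)$ in $\widehat{G(R)}$. Under the hypotheses of \cite{RR}, it was shown there that $\check E$ centralizes $C(G(R))\cap\check E$. The Main Theorem says that $\check E$ centralizes all of $C(G(R))$, which leads to the following.

\begin{cor}\label{C:full}
Assume that $(*)$ holds at every $\m\in\M(G)$, and put $C=C(G(R))$. Then $C\cap\check E$ is central in $\widehat{G(R)}$, and $C/(C\cap\check E)$ is the profinite completion of $G(R)/E(R)$. The group $C$ is central if and only if it is abelian.
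\end{cor}

\begin{proof}
By Corollary \ref{C:approx}, $\widehat{G(R)}=\check E\cdot C$. The two factors commute by the Main Theorem, and $\widehat{G(R)}/\check E$ is the profinite completion of $G(R)/E(R)$. All three assertions follow.
\end{proof}

The group $C$ need not be abelian, so $E(R)$ cannot be replaced by $G(R)$ in Corollary \ref{C:main}, even for finitely generated rings. This follows by the topological method that van der Kallen \cite{vdK} and Bak \cite{Bak} used to construct nonabelian unstable $K_1$-groups.

\begin{prop}
Let $G$ be a universal Chevalley--Demazure group scheme with irreducible root system of rank $>1$, and let $R=\Z[G\times G]$. Then $C(G(R))$ is not abelian.
\end{prop}

\begin{proof}
Let $K$ be a maximal compact subgroup of $G(\mathbb C)$; the inclusion $K\subset G(\mathbb C)$ is a homotopy equivalence. The elements of $G(R)$ are the morphisms $G\times G\to G$. Restriction therefore gives a homomorphism from $G(R)$ to the group $\Pi$ of homotopy classes of maps $K\times K\to K$. It is trivial on $E(R)$, since every $g\in\cP(R)$ provides a homotopy from $1$ to $g(1)$.

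A nonabelian compact connected Lie group is not homotopy commutative \cite{AJT}. In other words, the two projections $G\times G\to G$ have noncommuting images in $\Pi$. The group $\Pi$ has a finite central series whose factors are subquotients of the groups $H^i(K\times K,\pi_i(K))$ \cite[Chapter X, \S3]{Wh}. It is thus finitely generated and nilpotent, hence residually finite. We obtain a homomorphism $\varphi$ from $G(R)$ onto a finite nonabelian group $F$ that is trivial on $E(R)$. By Corollary \ref{C:approx}, $G(R)=E(R)\,G(R,\bb)$ for every $\bb$ of finite index. So (\ref{E:image}) gives $\widehat\varphi(C(G(R)))=F$.
\end{proof}

\end{document}
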